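# Every divisible abelian group can be Ext(G, ℤ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, relative to ZFC alone, that it is consistent that every divisible abelian group is isomorphic to Ext(G, ℤ) for some torsion-free G. Thus ZFC places no restriction on the cardinal invariants of Ext(G, ℤ). We also show that this statement fails if there is a strongly compact cardinal.

## 1. Introduction

All groups are abelian. If $G$ is torsion-free, then $\operatorname{Ext}(G,\mathbb Z)$ is divisible, so
$$\operatorname{Ext}(G,\mathbb Z)\cong \mathbb Q^{(\nu_0)}\oplus\bigoplus_p\mathbb Z(p^\infty)^{(\nu_p)}.$$
Which sequences $(\nu_0,\nu_p)$ occur? The structure problem for $\operatorname{Ext}(G,\mathbb Z)$ goes back to Fuchs in 1958 (see [9]), and this form of it is the opening question of Shelah and Strüngmann [13]. The main known results are as follows.

* In ZFC, a sequence occurs if $\nu_0=2^{\mu_0}$ with $\mu_0$ infinite, and each $\nu_p\le\nu_0$ is finite or of the form $2^{\mu_p}$ (Hiller–Huber–Shelah [6]).
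* If $V=L$ and $G$ is not free, then $\nu_0$ is an uncountable successor cardinal and $\nu_p\le\nu_0$ [6]. Mekler–Rosłanowski–Shelah [8] and Shelah–Strüngmann [12] completed the classification under $V=L$ with no weakly compact cardinals. The paper [13] uses a supercompact cardinal to study the extreme in which as few sequences as possible occur.
* Each *countable* divisible group is consistently of the form $\operatorname{Ext}(G,\mathbb Z)$ (Shelah [11]).
* Any $\nu_0\le\aleph_1$ is consistent with $\operatorname{Hom}(G,\mathbb Z)=0$ and all $\nu_p=\aleph_2$, for a group of size $\aleph_1$ (Eklof–Shelah [4]).

We show that all sequences can occur in a single model. A group is *$\chi$-free* if all its subgroups of size less than $\chi$ are free.

**Theorem A.** *If ZFC is consistent, then so is ZFC together with the following statement: for every divisible group $D$ and every uncountable cardinal $\chi$, there is a $\chi$-free group $G$ with $\operatorname{Ext}(G,\mathbb Z)\cong D$.*

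By [6], this statement is therefore independent of ZFC. To my knowledge, even the consistency of $\nu_0=\aleph_\omega$ is new.

For any group $A$ with torsion subgroup $tA$, we have $\operatorname{Ext}(A,\mathbb Z)\cong\operatorname{Ext}(A/tA,\mathbb Z)\oplus\operatorname{Hom}(tA,\mathbb Q/\mathbb Z)$. Pontryagin duality and the universal coefficient theorem for Moore spaces give the following.

**Corollary.** *In the model of Theorem A, the groups $\operatorname{Ext}(A,\mathbb Z)$ are exactly the direct sums of a divisible group and a profinite group. For each $n\ge2$, every such group is $H^n(X;\mathbb Z)$ for some space $X$.*

Theorem A follows from a local result. For a regular cardinal $\theta$, let $\mathrm{BB}(\theta)$ assert that there is a set $\mathcal B$ of pairs $\iota=(\eta,g)$, with $\eta:\omega\to\theta$ strictly increasing and $g:\omega\to\omega$, such that:

* **(B1)** For each $j<\theta$, the pairs $\iota$ with $\operatorname{ran}\eta\subseteq j$ can be assigned numbers $n_\iota$ so that the sets $\{\eta{\restriction}(n+1):n\ge n_\iota\}$ are pairwise disjoint.
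* **(B2)** For every $h:\theta^{<\omega}\to\omega$ there is $(\eta,g)\in\mathcal B$ with $g(n)=h(\eta{\restriction}(n+1))$ for all $n$.

For $\theta=\omega$ we always use the witness $\{\mathrm{id}\}\times\omega^\omega$. In $L$, the principle holds at every regular cardinal that is not weakly compact (Section 6).

**Theorem B.** *Let $\mu$ be a singular strong limit cardinal of cofinality $\omega$, and put $\kappa=\mu^+$ and $\lambda=\kappa^+$. Assume $2^\mu=\kappa$, $2^\lambda=\lambda^+$, and $\mathrm{BB}(\theta)$ for all regular $\theta<\mu$. There is a $\sigma$-closed, ${<}\kappa$-strategically closed, $\lambda$-c.c. forcing that adds a $\kappa$-free group $G$ of size $\lambda$ with either one of the following properties.*

1. *$\operatorname{Ext}(G,\mathbb Z)$ is a prescribed divisible group of size at most $\lambda^+$, and $\operatorname{Hom}(G,\mathbb Z)$ is free.*
2. *$\operatorname{Hom}(G,\mathbb Z)=0$ and $\operatorname{Ext}(G,\mathbb Z)\cong\mathbb Q^{(\nu)}\oplus(\mathbb Q/\mathbb Z)^{(\lambda^+)}$, for a prescribed $\nu\le\lambda$.*

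Part 2 extends the co-Moore spaces of [4] to arbitrary torsion-free ranks. In the other direction, large cardinals do impose restrictions.

**Theorem C.** *Let $\mu$ be a strong limit cardinal of cofinality $\omega$ above a strongly compact cardinal. Then no torsion-free group, of any size, has $\nu_p=\mu$.*

**Method and credit.** As in [11] and [4], we add a generic ladder group and then iteratively split extensions. Trees of conditions come from [10] and, at successors of singular cardinals, from [2]. The main task is to show that no unintended extension splits. This is Theorem 4.1, whose statement is modelled on the analysis of a finite support iteration in [3].

Two further ideas make the proof work at arbitrarily large cardinals. First, conditions have size less than $\kappa$ while $G$ has size $\kappa^+$, so infinite trees of conditions can be placed side by side over a common root. Second, $\mathrm{BB}(\theta)$ handles limit stages of cofinality $\theta<\kappa$.

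GCH fails in our model. I do not know whether the statement in Theorem A is consistent with GCH.

## 2. The forcing

Through Section 5 we assume the hypotheses of Theorem B. Thus $\kappa^{<\kappa}=\kappa$ and $\lambda^{<\kappa}=\lambda$. *Small* means of size less than $\kappa$. Stronger conditions are smaller.

### Ladders and stems

Let $x_\xi$, for $\xi<\lambda$, be a basis of a free group. We extend integer-valued functions on subsets of $\lambda$ linearly.

A *ladder* is a sequence $\ell=\langle(d_n,a_n):n<\omega\rangle$, where $d_0<d_1<\cdots$ are primes and
$$a_n\in x_{\xi_n}+\langle x_\zeta:\zeta<\xi_n\rangle,\qquad \xi_0<\xi_1<\cdots<\lambda.$$
The ordinals $\xi_n$ are its *tips*. The ladder *lies in* $X\subseteq\lambda$ if every $a_n$ is supported in $X$. It *runs through* $X$ if infinitely many tips belong to $X$. A ladder that runs through an ordinal lies in that ordinal.

Put
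$$E_\ell=\Big(\prod_n\mathbb Z/d_n\Big)\Big/\mathbb Z(1,1,\dots),\qquad \partial f(\ell)=[f(a_n)]_n\in E_\ell .$$
The Chinese remainder theorem gives:

**(CRT)** Every element of $E_\ell$ is represented by an integer sequence with any prescribed finite initial segment.

Fix an enumeration $\mathbb Z=\{m_n:n<\omega\}$. Then:

**(Diag)** If $k_n-e_n\not\equiv m_n\pmod{d_n}$ for every $n$, then $[k_n]_n\ne[e_n]_n$.

A *stem* is a pair $(A,\Lambda)$, where $A\subseteq\lambda$ is small and $\Lambda$ is a set of ladders lying in $A$ whose sequences of tips have pairwise disjoint tails. A stem $(A',\Lambda')$ *extends* $(A,\Lambda)$ if $A\subseteq A'$, $\Lambda\subseteq\Lambda'$, and every ladder of $\Lambda'$ running through $A$ belongs to $\Lambda$.

The union of a small continuous chain of stems $(A_j,\Lambda_j)$ is a stem extending all of them. To obtain disjoint tails, choose those of $\Lambda_{j+1}\setminus\Lambda_j$ outside $A_j$.

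**Lemma 2.1.** *Let $(A,\Lambda)$ be a stem, $X\subseteq A$ and $u:X\to\mathbb Z$. For each $\ell\in\Lambda$ not running through $X$, let $e_\ell\in E_\ell$. Then $u$ extends to $A$ so that $\partial u(\ell)=e_\ell$ for all these $\ell$. The same holds with any coefficient group $M$ in place of $\mathbb Z$.*

*Proof.* Choose disjoint tails avoiding $X$, and define $u$ by recursion on the ordinals in $A\setminus X$. At the first tip in the tail of $\ell$, the earlier values $u(a_n)$ are known. By (CRT), fix a representative of $e_\ell$ that begins with these values. At each tip $\xi_n$ in the tail, define $u(\xi_n)$ so that $u(a_n)$ agrees with that representative. Elsewhere use $0$. ∎

### The iteration

We define $P_\alpha$, for $\alpha\le\lambda^+$, by recursion. The forcing $P_0$ consists of the stems and adds a set $\mathcal L$ of ladders. At stage $i$ we are given a $P_i$-name $\dot c_i$ for an element of $\prod_{\ell\in\mathcal L}E_\ell$. These names are arbitrary until Section 5.

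A condition in $P_\alpha$ is $p=(A,\Lambda,\langle u_i:i<\alpha\rangle)$. Here $(A,\Lambda)$ is a stem, each $u_i$ is a partial function from $A$ to $\mathbb Z$, and the *support* $\{i:u_i\ne\emptyset\}$ is small. For each $i<\alpha$ we require $p{\restriction}i\in P_i$ and:

**(∗)** If $\ell\in\Lambda$ runs through $\operatorname{dom}u_i$, then $\ell$ lies in $\operatorname{dom}u_i$ and $p{\restriction}i\Vdash\partial u_i(\ell)=\dot c_i(\ell)$.

The restriction $p{\restriction}i$ retains the stem. Conditions are ordered by extension of the stem and of each $u_i$. We may always add a small set of points to $A$, and add finitely many values to each of a small set of the $u_i$. A condition is *flat* if each $\operatorname{dom}u_i$ is either $A$ or empty.

**Lemma 2.2.** *Let $(A,\Lambda)$ extend the stems of a small family of conditions $p_k$. Suppose that each $v_i=\bigcup_k u_i^{p_k}$ is a function, and that every $\ell\in\Lambda$ running through $\operatorname{dom}v_i$ runs through some $\operatorname{dom}u_i^{p_k}$. Then $(A,\Lambda,\langle v_i\rangle)$ is a condition below every $p_k$.*

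*Proof.* Use induction on $i$. A ladder running through $\operatorname{dom}u_i^{p_k}$ belongs to the stem of $p_k$, so (∗) is inherited from $p_k$. ∎

The hypothesis about ladders is automatic for finite families. In particular, if $q\in P_\gamma$ and $q\le p{\restriction}\gamma$, then $q\cup p$ is a condition. So $P_\gamma$ is a complete subforcing of $P_\alpha$. The lemma also shows that the union of a small continuous decreasing chain of flat conditions is a flat condition.

**Lemma 2.3.** *The flat conditions are dense in $P_\alpha$. They form a $\sigma$-closed and ${<}\kappa$-strategically closed forcing, so no small sequences of ground model elements are added.*

*Proof.* The closure statements follow by taking unions at limits. We prove density by induction on $\alpha$.

Let $p\in P_{i+1}$. Choose flat $q_0\ge q_1\ge\cdots$ below $p{\restriction}i$ so that $q_{n+1}$ decides $\dot c_i(\ell)$ for all ladders $\ell$ of $q_n$. The union $q$ decides $\dot c_i$ on all its own ladders. Extend $u_i^p$ to $A^q$ by Lemma 2.1.

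If $\operatorname{cf}\alpha\ge\kappa$, supports are bounded in $\alpha$. For the remaining limits, take a small continuous cofinal sequence $\langle\alpha_j\rangle$. Build a continuous decreasing chain of flat $q_j\in P_{\alpha_j}$ with $q_j\le p{\restriction}\alpha_j$, and take its union. ∎

Write $\mathcal V_\alpha$ for the extension by $P_\alpha$. By density, coordinate $i$ adds a function $u_i:\lambda\to\mathbb Z$ with $\partial u_i=c_i$ and $u_i\notin\mathcal V_i$.

### The group

Let $G\in\mathcal V_0$ have generators $x_\xi$, $z_\ell$ and $z_{\ell,n}$, for $\xi<\lambda$, $\ell\in\mathcal L$ and $n<\omega$. The relations for $\ell=\langle(d_n,a_n)\rangle$ are
$$d_nz_{\ell,n}=z_\ell-a_n .$$
Then $|G|=\lambda$, and the $x_\xi$ are a basis of a pure subgroup. In $\mathcal V_\alpha$, let
$$C_\alpha=\prod_{\ell\in\mathcal L}E_\ell,\qquad B_\alpha=\partial(\mathbb Z^\lambda),\qquad H_\alpha=\ker\partial .$$
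The relations are independent, so they give a free resolution of $G$. Applying $\operatorname{Hom}(-,\mathbb Z)$ gives, in $\mathcal V_\alpha$,
$$\operatorname{Ext}(G,\mathbb Z)\cong C_\alpha/B_\alpha,\qquad \operatorname{Hom}(G,\mathbb Z)\cong H_\alpha .$$

Every small subset of $G$ lies in the subgroup $G'$ presented in this way by some stem in the generic filter. Lemma 2.1 with $X=\emptyset$ gives $\operatorname{Ext}(G',M)=0$ for every $M$, so $G'$ is free. Hence $G$ is $\kappa$-free in every $\mathcal V_\alpha$.

## 3. Roots, blocks and plays

Fix $\alpha\le\lambda^+$. Take $R\prec H(\Theta)$, for a large regular $\Theta$, such that $R$ has size $\kappa$, is closed under small sequences, and contains the iteration up to $\alpha$ and any given finite list of parameters. Then $\delta=R\cap\lambda$ is an ordinal below $\lambda$. A small set belongs to $R$ exactly when it is a subset of $R$.

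The *root* $\rho(p)\in R$ of $p\in P_\alpha$ consists of $A^p\cap\delta$, the ladders of $p$ lying in $\delta$, and the functions $u_i^p{\restriction}\delta$ for $i\in R$. Its other coordinates are empty.

**Lemma 3.1.** *The root $\rho(p)$ is a condition and $p\le\rho(p)$. If $r\in R$ and $r\le\rho(p)$, then $r\cup p$ is a condition below both $r$ and $p$. Moreover, $P_\alpha$ is $\lambda$-c.c.*

*Proof.* We prove the first two assertions for $p{\restriction}i$ by induction on $i\in R\cap(\alpha+1)$.

Suppose (∗) fails for the root at some $j\in R\cap i$. By elementarity, some $r\in R$ below $\rho(p){\restriction}j$ forces the required equation to fail. But $r$ is compatible with $p{\restriction}j$ by induction, a contradiction.

Now let $r\in R$ extend the root. Ladders of $p$ outside the root have only finitely many tips below $\delta$, and ladders of $r$ running through $A^p$ belong to the root. So the union of the two stems is a stem extending both. The functions are compatible, and Lemma 2.2 applies.

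For the chain condition, put a given maximal antichain $\mathcal A$ in $R$. For any $p$, some $r\in R$ extends both $\rho(p)$ and a member of $\mathcal A\cap R$. Thus $\mathcal A\cap R$ is predense, and $\mathcal A\subseteq R$. ∎

### Extending many conditions coherently

A *level function* on $T$ is a symmetric map $\Delta:T^2\to\alpha+1$ such that $\Delta(t,t)=\alpha$ and $\Delta(t,t'')\ge\min\{\Delta(t,t'),\Delta(t',t'')\}$. Given level functions $\Delta\le\Delta'$, call a family $(p_t)_{t\in T}$ *coherent* if
$$p_t{\restriction}\Delta(t,t')=p_{t'}{\restriction}\Delta(t,t'),\qquad \rho(p_t){\restriction}\Delta'(t,t')=\rho(p_{t'}){\restriction}\Delta'(t,t').$$
In particular, all members have the same stem.

For a small coherent family we use the following *procedure*. Well-order $T$. At the turn of $t$, choose any flat $q$ below the current $p_t$, and replace each $p_{t'}$ by
$$p_{t'}\ \cup\ q{\restriction}\Delta(t,t')\ \cup\ \rho(q){\restriction}\Delta'(t,t').\tag{1}$$
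Take unions at limit stages.

**Lemma 3.2.** *Every stage of the procedure, including the last, is a coherent family of conditions. The turn of $t$ adds no point $\ge\delta$ to $\operatorname{dom}u_i^{p_{t'}}$ when $i\ge\Delta(t,t')$.*

*Proof.* The second assertion is immediate from (1). Coherence makes the functions in (1) compatible, so Lemma 2.2 applies with the stem of $q$.

If $i<\Delta(t',t'')$, then $t'$ and $t''$ receive the same update at coordinate $i$. If $i\in R$ and $i<\Delta'(t',t'')$, then either neither is updated at $i$, or both of their functions now restrict to $u_i^q{\restriction}\delta$ below $\delta$. So coherence is preserved.

At a limit, the stems form a continuous chain. Fix $t'$, $i$ and a ladder $\ell$ running through the limit domain, and consider the updates at $i$ made after $\ell$ appeared. If one of them adds a nonempty $u_i^q$, then $\ell$ lies in that domain by flatness. Otherwise they only add functions $u_i^q{\restriction}\delta$. If $\ell$ lies in $\delta$, it lies in the domain of any such nonempty function. If not, these updates add only finitely many of its tips in total. In every case $\ell$ runs through an earlier domain, so Lemma 2.2 applies. ∎

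### Arrays and plays

Now suppose that $\beta<\alpha$, that $\dot c$ is a $P_\beta$-name for an element of $C_\beta$, and that
$$p_*\Vdash_{P_\alpha}\ \dot f:\lambda\to\mathbb Z\ \text{ and }\ \partial\dot f=\dot c,\tag{2}$$
with all these objects in $R$.

A *block* is a family $(p_t)_{t\in T}$ of conditions with a level function $\Delta$, such that:

* $T$ is small and $T,\Delta\in R$;
* $p_t{\restriction}\Delta(t,t')=p_{t'}{\restriction}\Delta(t,t')$, and the common stem contains $\delta$;
* each $p_t$ forces a value $\psi(t)$ for $\dot f(\delta)$.

Put $\operatorname{val}_i(t)=u_i^{p_t}(\delta)$ if this is defined, and $\operatorname{val}_i(t)=0$ otherwise.

An *array* consists of:

* blocks $(p^k_t)_{t\in T_k}$ with level functions $\Delta_k$, for $k<\omega$;
* a partition of $\omega$ into consecutive nonempty finite intervals $I_n$, called *layers*;
* a small set $W\subseteq R\cap\alpha$ containing every $i\in R$ that is in the support of some $p_t^k$;
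* a set $\mathcal R\subseteq R$ of conditions below $p_*$ with a common stem $(A_*,\Lambda_*)$, in which $\operatorname{dom}u_i=A_*$ for $i\in W$ and $u_i=\emptyset$ otherwise;
* elements $y_n\in\langle x_\zeta:\zeta\in A_*\rangle$ such that each $r\in\mathcal R$ forces a value $\varphi_n(r)$ for $\dot f(y_n)$.

A *play* is $\pi=(r,\langle t_k\rangle)$ with $r\in\mathcal R$, $t_k\in T_k$ and $r\le\rho(p^k_{t_k})$ for all $k$. Define
$$U_{i,n}(\pi)=u_i^r(y_n)+\sum_{k\in I_n}\operatorname{val}^k_i(t_k)\quad(i\in W),\qquad F_n(\pi)=\varphi_n(r)+\sum_{k\in I_n}\psi^k(t_k).$$
Two plays *agree below $i$* if $r{\restriction}i=r'{\restriction}i$ and $\Delta_k(t_k,t'_k)\ge i$ for all $k$. The number $U_{i,n}(\pi)$ depends only on $\pi$ below $i+1$.

**Lemma 3.3.** *Fix an array and primes $d_0<d_1<\cdots$, and let $E=(\prod_n\mathbb Z/d_n)/\mathbb Z$. There are maps $\tau_i$, for $i\in W$, and $e$ from plays to $E$ with the following properties. The value $\tau_i(\pi)$ depends only on $\pi$ below $i$, and $e(\pi)$ depends only on $\pi$ below $\beta$. If*
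$$[U_{i,n}(\pi)]_n=\tau_i(\pi)\tag{3}$$
*for all $i\in W$, then $[F_n(\pi)]_n=e(\pi)$.*

*Proof.* We may assume that a play exists.

*Step 1: copying the blocks.* By recursion on $k$ we choose, inside $R$, an ordinal $\xi_k$ and conditions $(\bar p^k_t)_{t\in T_k}$ with a common stem $(A_k,\Lambda_k)$ containing $\xi_k$. Let $Z_k$ be the union of $W$ and the supports of all earlier copies. We require:

* $\xi_k>\sup(A_*\cup A_0\cup\dots\cup A_{k-1})$;
* $\bar p^k_t$ and $\bar p^k_{t'}$ have the same restriction to $\Delta_k(t,t')$;
* the part of $(A_k,\Lambda_k)$ lying in $\xi_k$ is the stem of $\rho(p^k_t)$;
* for $i\in W$, the function $u_i^{\bar p^k_t}{\restriction}\xi_k$ equals $u_i^{\rho(p^k_t)}$, and for $i\in Z_k\setminus W$, the function $u_i^{\bar p^k_t}$ is empty;
* for $i\in W$, the values $u_i^{\bar p^k_t}(\xi_k)$ and $u_i^{p^k_t}(\delta)$ are equal or both undefined;
* $\bar p^k_t\Vdash\dot f(\xi_k)=\psi^k(t)$.

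These requirements refer to the original block only through its level function, its roots and its integer values. By closure, all their parameters lie in $R$. The ordinal $\delta$ and the original block satisfy them, so elementarity gives a copy in $R$.

*Step 2: adding a ladder.* Let $\ell$ have primes $d_n$ and elements
$$a_n=y_n+\sum_{k\in I_n}x_{\xi_k}.$$
The sets $A_k\setminus\xi_k$ are pairwise disjoint and disjoint from $A_*$. Each ladder in $\Lambda_k\setminus\Lambda_*$ has almost all its tips in $A_k\setminus(\xi_k+1)$. The ladder $\ell$ has no tip in $A_*$ and at most one in each $A_k$. Also, $(A_*,\Lambda_*)$ extends the stem of each root. Hence
$$\mathbf a=\Big(A_*\cup\bigcup_kA_k,\ \ \Lambda_*\cup\bigcup_k\Lambda_k\cup\{\ell\}\Big)$$
is a stem extending $(A_*,\Lambda_*)$ and every $(A_k,\Lambda_k)$. It does not depend on a play.

Given a play $\pi$, call $r$ and the $\bar p^k_{t_k}$ its *constituents*. Let $v_i$ be the union of their $i$-th functions. For $i\in W$, extend $v_i$ by $0$ at those $\xi_k$ where it is undefined. Each $v_i$ is a function, since a coordinate outside $W$ is used by at most one copied block. For $i\in W$ we have $v_i(a_n)=U_{i,n}(\pi)$. Plays that agree below $i$ give the same $v_j$ for all $j<i$.

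The description of the tips also gives:

**(†)** If a ladder of a stem extending $\mathbf a$ runs through $\operatorname{dom}v_i$, then either it is $\ell$ and $i\in W$, or it runs through the $i$-th domain of a single constituent.

*Step 3: defining $\tau_i$ and $e$.* Let $X=\{\beta,\alpha\}\cup\bigcup_kZ_k$, a small set. We try to build decreasing flat conditions $q_i\in P_i$, for $i\in X$, whose stems extend $\mathbf a$ and which satisfy $u_j^{q_i}\supseteq v_j$ for all $j<i$. For $i\in W$ we let $q_i$ decide $\dot c_i(\ell)$ and call the value $\tau_i(\pi)$. We let $q_\beta$ decide $\dot c(\ell)$ and call the value $e(\pi)$.

If $i\in W$ and (3) fails at $i$, stop and declare the remaining values to be $0$. Otherwise, by (†), appending $v_i$ to $q_i$ gives a condition in $P_{i+1}$, and we continue by Lemma 2.3. At limits, first take the union and then extend it.

Make all choices using a fixed well-order. Then $q_i$ depends only on $\langle v_j:j<i\rangle$, which gives the stated dependence of $\tau_i$ and $e$.

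If (3) always holds, we reach $q_\alpha$. It extends all the constituents, so it forces $\dot f(a_n)=F_n(\pi)$ for every $n$. It also forces $\partial\dot f(\ell)=\dot c(\ell)=e(\pi)$. ∎

### Control blocks

We build arrays one layer at a time. We maintain finitely many *current roots* $r_\sigma\in R$, for $\sigma\in\Sigma$. They lie below $p_*$ and have the same restriction to a fixed $\gamma\in R$. Except in Lemma 4.2, there is only one current root, initially $p_*$, and we then omit $\sigma$.

At layer $n$ we choose $w_n\subseteq R\cap\alpha$ of size less than $\mu$ and include a *control block*, indexed by the small set $\Sigma\times\mathbb Z^{w_n}$. Start the member $(\sigma,t)$ from $r_\sigma$ by adding $\delta$ and setting $u_i(\delta)=t(i)$ for $i\in w_n$. Put $\Delta'=\alpha$ if $\sigma=\sigma'$, and $\Delta'=\gamma$ otherwise. Let $\Delta$ be the minimum of $\Delta'$ and the first coordinate at which $t$ and $t'$ differ, if there is one.

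Run the procedure to decide $\dot f(\delta)$ in every member, and write $\psi_n(\sigma,t)$ for the value. The resulting roots depend only on $\sigma$, and they become the current roots.

Each block uses at most $\mu$ coordinates, and $\operatorname{cf}\mu=\omega$. By bookkeeping, we make the $w_n$ increasing so that $W=\bigcup_nw_n$ contains every coordinate in $R$ used by any block.

Between the old and new root of a control block lies a flat condition $\rho(q)$ with full domain at each $i\in w_n$. Consequently, the union of a sequence of successive current roots is a flat condition in $R$ with full domain at each $i\in W$. These unions form $\mathcal R$.

Let $n(i)$ be least with $i\in w_{n(i)}$. From now on, $t_n\in\mathbb Z^{w_n}$ denotes the choice in the control block of layer $n$. For $n\ge n(i)$, the integer $t_n(i)$ is a summand of $U_{i,n}$ and does not affect the play below $i$. By (CRT):

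**(Control)** Once the choices in the other blocks and all $t_n{\restriction}i$ are fixed, the integers $t_n(i)$, for $n\ge n(i)$, can be chosen so that (3) holds at $i$. Choices at later coordinates do not disturb this.

## 4. The preservation theorem

**Theorem 4.1.** *For any choice of the names $\dot c_i$, the following hold for functions $f:\lambda\to\mathbb Z$.*

(a) *If $f\in\mathcal V_{\gamma+1}$ and $\partial f\in\mathcal V_\gamma$, then $f-su_\gamma\in\mathcal V_\gamma$ for some $s\in\mathbb Z$.*

(b) *If $\alpha$ is a limit ordinal, $f\in\mathcal V_\alpha$, and $\partial f\in\mathcal V_\beta$ for some $\beta<\alpha$, then $f\in\mathcal V_\gamma$ for some $\gamma<\alpha$.*

We work in the setting (2). Both parts use the following lemma.

**Lemma 4.2.** *Let $\gamma\in R$ with $\beta\le\gamma<\alpha$. Suppose that $p\le p_*$ decides $\dot f(\delta)$, and that $\delta\notin\operatorname{dom}u_i^p$ for all $i\in R\cap[\gamma,\alpha)$. Then $\rho(p)\Vdash\dot f\in\mathcal V_\gamma$.*

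*Proof.* We first note a splitting fact. If $q\Vdash\dot f\notin\mathcal V_\gamma$, then $q$ has two extensions that have the same restriction to $\gamma$ and force different values for some $\dot f(\zeta)$. Otherwise, below $q$, we could recover $f$ in $\mathcal V_\gamma$ from the extensions of $q$ whose restrictions lie in the $P_\gamma$-generic filter.

Suppose the lemma fails. Choose $r_\emptyset\in R$ below $\rho(p)$ forcing $\dot f\notin\mathcal V_\gamma$. Note that $\rho(p)\le p_*$. We may assume $\delta\in A^p$. Say $p\Vdash\dot f(\delta)=k$.

At layer $n$, the current roots are $r_\sigma$ for $\sigma\in2^n$. The layer has two blocks. The first is the control block, which produces roots $r'_\sigma$. The second is indexed by $s\in\mathbb Z^{w_n\setminus\gamma}$. Its member $s$ is $p$ with the additional values $u_i(\delta)=s(i)$, and its level function is the first difference. All its members have root $\rho(p)$ and force $\dot f(\delta)=k$.

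Next, working in $R$, apply the splitting fact to each $r'_\sigma$ in turn. This gives $r_{\sigma0},r_{\sigma1}\le r'_\sigma$ that disagree at some $\zeta_\sigma$. Extend these finitely many conditions so that each contains every $\zeta_{\sigma'}$ and decides $\dot f$ there. After each extension, adjoin its $P_\gamma$-part to all the other conditions, so that their restrictions to $\gamma$ remain equal.

The $2^n$ differences are nonzero linear functionals on $\langle x_{\zeta_\sigma}:\sigma\in2^n\rangle$. Choose $y_n$ on which none of them vanishes, and a prime $d_n$, larger than the previous primes, dividing none of their values at $y_n$.

This defines an array with $\mathcal R=\{r_b:b\in2^\omega\}$, where $r_b=\bigcup_nr_{b\restriction n}$. Apply Lemma 3.3. We choose a play, consisting of $r_b$ and the members $(b{\restriction}n,t_n)$ and $s_n$, in three steps.

1. By (Control), choose the $t_n{\restriction}\gamma$ so that (3) holds on $W\cap\gamma$. This does not depend on $b$ or on the $s_n$. Set the remaining entries of $t_n$ to $0$. Since $\beta\le\gamma$, the value $e(\pi)=[e_n]_n$ is now fixed.
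2. We have $F_n(\pi)=\varphi_n(r_b)+\psi_n(b{\restriction}n,t_n)+k$. Given $b{\restriction}n$, the two choices of $b(n)$ give different residues modulo $d_n$. Choose $b$ recursively so that $F_n(\pi)-e_n\not\equiv m_n\pmod{d_n}$ for all $n$.
3. By recursion on $i\in W\setminus\gamma$, choose the $s_n(i)$ as in (Control) so that (3) holds at $i$. This changes neither $F_n(\pi)$ nor $e(\pi)$.

The play satisfies (3) everywhere, but $[F_n(\pi)]_n\ne e(\pi)$ by (Diag). This contradicts Lemma 3.3. ∎

### Proof of Theorem 4.1(a)

Let $\alpha=\gamma+1$ and $\beta=\gamma$. Suppose $p_*$ forces $\dot f-s\dot u_\gamma\notin\mathcal V_\gamma$ for every $s\in\mathbb Z$. Since $\partial(f-su_\gamma)=c-sc_\gamma$, Lemma 4.2 applies to each of these names. It gives:

**(‡)** No $p\le p_*$ with $\delta\notin\operatorname{dom}u^p_\gamma$ decides $\dot f(\delta)-s\dot u_\gamma(\delta)$.

Over a current root, build a block indexed by $\mathbb Z\cup\{\infty\}$, with $\Delta=\gamma$ off the diagonal and $\Delta'=\alpha$. Start every member at the root with $\delta$ added, and treat $\infty$ last. By Lemma 3.2, $u_\gamma(\delta)$ is undefined in each member until its turn.

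At the turn of $m\in\mathbb Z$, set $u_\gamma(\delta)=m$ and decide $\dot f(\delta)=\psi(m)$. At the turn of $\infty$, define $u_\gamma(\delta)$ and decide $\dot f(\delta)$. If $\psi(m)=sm+s'$ for all $m\in\mathbb Z$, use (‡) to do this so that $\psi(\infty)\ne s\operatorname{val}_\gamma(\infty)+s'$.

There are now members $o_1,o_2,o_3,o_4$ with
$$\operatorname{val}_\gamma(o_1)+\operatorname{val}_\gamma(o_2)=\operatorname{val}_\gamma(o_3)+\operatorname{val}_\gamma(o_4),\qquad \psi(o_1)+\psi(o_2)\ne\psi(o_3)+\psi(o_4).$$
Indeed, if $\psi$ is not affine on $\mathbb Z$, take $(m-1,m+1,m,m)$ for a suitable $m$. If it is affine, take $(\infty,m,m,m)$ with $m=\operatorname{val}_\gamma(\infty)$.

Let layer $n$ consist of a control block followed by one such block listed twice, whose root becomes the current root. Put $y_n=0$. Choose increasing primes $d_n$ not dividing the difference of the two $\psi$-sums in layer $n$, and apply Lemma 3.3.

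Use $(o_1,o_2)$ in every layer, and choose the controls so that (3) holds everywhere. Switching to $(o_3,o_4)$ in any set of layers changes neither the play below $\gamma$ nor any $U_{i,n}$. It therefore preserves (3) and $e(\pi)$. But it changes $F_n$ modulo $d_n$ in exactly the switched layers. By (Diag), a suitable set of switches contradicts Lemma 3.3. ∎

### Proof of Theorem 4.1(b)

Suppose $p_*$ forces $\dot f\notin\mathcal V_\gamma$ for all $\gamma<\alpha$.

If $\operatorname{cf}\alpha\ge\kappa$, take $p\le p_*$ deciding $\dot f(\delta)$. The part of its support in $R$ is bounded by some $\gamma\in R\cap[\beta,\alpha)$. This contradicts Lemma 4.2.

So let $\theta=\operatorname{cf}\alpha<\mu$. Fix an increasing cofinal sequence $\langle\alpha_j:j<\theta\rangle\in R$ with $\alpha_0\ge\beta$, and a witness $\mathcal B$ to $\mathrm{BB}(\theta)$.

*The array.* Over a current root, build a block indexed by $\theta\cup\{\infty\}$. Put $\Delta'=\alpha$ and $\Delta(j,j')=\alpha_{\min(j,j')}$ for $j\ne j'$, regarding $\infty$ as largest. Start every member at the root with $\delta$ added. Treat $\infty$ first, deciding $\dot f(\delta)=\psi(\infty)$.

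At the turn of $j<\theta$, that member has $\delta\notin\operatorname{dom}u_i$ for all $i\ge\alpha_j$, by Lemma 3.2. By Lemma 4.2 it does not decide $\dot f(\delta)$. So we can arrange $\psi(j)\ne\psi(\infty)$.

Layer $n$ consists of a control block followed by such a block, whose root becomes the current root. Put $y_n=0$, and let $k_n^0$ be the value $\psi(\infty)$ in this layer.

If $\theta>\omega$, then $\psi$ has a constant value $k_n^1$ on an unbounded subset of $\theta$. Let $j^{(n)}$ be the least element of that subset that is at least $j$. If $\theta=\omega$, put $j^{(n)}=j$ and $k^1_n=\psi(n)$. In both cases, for every $(\eta,g)\in\mathcal B$, the member $\eta(n)^{(n)}$ has value $k_n^1\ne k_n^0$. Choose increasing primes $d_n\nmid k_n^1-k_n^0$, and apply Lemma 3.3.

*A family of plays.* Regard $g(n)$ as coding a function from $2^n$ to $\mathbb Z$. For $\iota=(\eta,g)\in\mathcal B$, choose $\varepsilon_\iota\in2^\omega$ recursively so that
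$$g(n)(\varepsilon_\iota{\restriction}n)+k_n^{\varepsilon_\iota(n)}\not\equiv m_n\pmod{d_n}.\tag{4}$$
In the second block of layer $n$, the play $\pi_\iota$ uses $\infty$ if $\varepsilon_\iota(n)=0$, and $\eta(n)^{(n)}$ otherwise. It remains to choose its controls $t_n^\iota$.

For $j<\theta$, the *$j$-trace* of $\iota$ is the sequence $b$ with $b(n)=(\eta(n),\varepsilon_\iota(n))$ if $\eta(n)<j$, and $b(n)=*$ otherwise. Its *$j$-node at level $n$* is
$$\big(b{\restriction}n,\ \min\{\eta(n),j\}\big).$$
The $j$-trace determines these nodes, and it determines the $j'$-trace for $j'\le j$.

For fixed $j$, the node sequences of the distinct $j$-traces have pairwise disjoint tails. For traces without $*$, this follows from (B1). For any other trace, almost all its nodes end in $j$, and a node ending in $j$ determines the entire trace.

We now choose $t_n^\iota(i)$ by recursion on $i\in W$, for all $\iota$ simultaneously. Let $j=j(i)$ be least with $i<\alpha_j$. We require that (3) hold at $i$ for every $\pi_\iota$, and that $t^\iota_n(i)$ depend only on the $j$-node of $\iota$ at level $n$.

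Suppose two indices have the same $j$-trace. Their choices in the second blocks agree below $\alpha_j>i$, and by induction their controls agree below $i$. Hence the following depend only on the $j$-trace:

* the class $\tau_i(\pi_\iota)$;
* the numbers $U_{i,n}(\pi_\iota)$ for $n<n(i)$;
* the numbers $U_{i,n}(\pi_\iota)-t_n^\iota(i)$ for $n\ge n(i)$.

Choose disjoint tails of nodes, all beginning at levels at least $n(i)$. Assign values to nodes by recursion on the level, giving $0$ to nodes outside all tails. When the tail of a trace begins, its earlier numbers $U_{i,n}$ are known. By (CRT), choose a representative of its class $\tau_i$ that begins with them. Assign the values along that tail so that $U_{i,n}$ agrees with this representative. Since the tails are disjoint, these assignments do not conflict. This completes the recursion.

*The contradiction.* Every $\pi_\iota$ satisfies (3) everywhere. All indices have the same $0$-trace, so all these plays agree below $\alpha_0\ge\beta$. They therefore have a common value $e(\pi_\iota)=[e_n]_n$.

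By construction, $t_n^\iota$ depends only on $\eta{\restriction}(n+1)$ and $\varepsilon_\iota{\restriction}n$. So there is $h:\theta^{<\omega}\to\omega$ such that, under our coding,
$$h(\eta{\restriction}(n+1))(\varepsilon_\iota{\restriction}n)=\psi_n(t_n^\iota)-e_n$$
for all $\iota=(\eta,g)\in\mathcal B$ and all $n$. Take $\iota$ guessing $h$ as in (B2). Then
$$F_n(\pi_\iota)-e_n=g(n)(\varepsilon_\iota{\restriction}n)+k_n^{\varepsilon_\iota(n)}\qquad\text{for all }n.$$
By (4) and (Diag), $[F_n(\pi_\iota)]_n\ne e(\pi_\iota)$. This contradicts Lemma 3.3. ∎

## 5. Proof of Theorem B

**Lemma 5.1.** *We have $H_0=0$, and $C_0/B_0$ contains a free group of rank $\lambda^+$.*

*Proof.* Given a $P_0$-name $\dot f$ for an element of $\mathbb Z^\lambda$ and a stem $q_0$, choose stems $q_0\ge q_1\ge\cdots$ and ordinals $\xi_n>\sup A^{q_n}$ so that $q_{n+1}$ contains $\xi_n$ and forces $\dot f(\xi_n)=k_n$. Any one ladder with tips $\xi_n$ that lies in $\bigcup_nA^{q_n}$ can be added to the union of the $q_n$. The result is a stem extending each $q_n$.

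Suppose $q_0\Vdash\dot f(\zeta)=k\ne0$, with $\zeta\in A^{q_0}$. As in [4], choose increasing primes $d_n>|k|$ and $\epsilon_n\in\{0,1\}$ with $k_n+\epsilon_nk\not\equiv m_n\pmod{d_n}$. Adding the ladder with $a_n=x_{\xi_n}+\epsilon_nx_\zeta$ forces $\partial\dot f\ne0$. Thus $H_0=0$.

For $b\in\mathbb Z^\lambda$ in the ground model, define $c^b(\ell)=[\,b(\xi_0)\lfloor\sqrt{d_n}\rfloor\,]_n$, where $\xi_0$ is the first tip of $\ell$. The map $b\mapsto c^b$ is additive. Suppose $b$ has unbounded support. In the construction above, choose $\xi_0$ with $b(\xi_0)\ne0$, put $a_n=x_{\xi_n}$, and choose increasing primes with
$$n<\big|\,b(\xi_0)\lfloor\sqrt{d_n}\rfloor-k_n\big|<d_n/2.$$
No single integer is congruent modulo $d_n$ to $b(\xi_0)\lfloor\sqrt{d_n}\rfloor-k_n$ for all $n$. So this ladder forces $\partial\dot f\ne c^b$, and hence $c^b\notin B_0$. The characteristic functions of $\lambda^+$ almost disjoint unbounded subsets of $\lambda$ now give $\lambda^+$ independent elements of $C_0/B_0$. ∎

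For $\alpha<\lambda^+$ we have $|P_\alpha|\le\lambda$. By the $\lambda$-c.c., every element of $C_{\lambda^+}$ appears at an earlier stage. Since $2^\lambda=\lambda^+$, standard bookkeeping presents a candidate $c'_\alpha\in C_\alpha$ at each stage $\alpha<\lambda^+$, so that every element of $C_{\lambda^+}$ is presented at some stage. Counting names also gives $2^\lambda=\lambda^+$ in the final model. We force with the flat part of $P_{\lambda^+}$, which has the required properties by Lemmas 2.3 and 3.1.

**Part 1.** Let $D$ be divisible with $|D|\le\lambda^+$. Along with the iteration, we choose names for an increasing chain of homomorphisms
$$\Phi_\alpha:C_\alpha\to D,\qquad \Phi_\alpha\in\mathcal V_\alpha,\qquad \Phi_\alpha(B_\alpha)=0 .$$
Since $D$ is injective, Lemma 5.1 gives a surjective $\Phi_0$.

Given $\Phi_\alpha$, put $c_\alpha=c'_\alpha$ if $\Phi_\alpha(c'_\alpha)=0$, and $c_\alpha=0$ otherwise. Theorem 4.1(a) gives
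$$B_{\alpha+1}\cap C_\alpha=B_\alpha+\mathbb Zc_\alpha\subseteq\ker\Phi_\alpha.\tag{5}$$
So $\Phi_\alpha$ extends to $C_\alpha+B_{\alpha+1}$ by sending $B_{\alpha+1}$ to $0$. It then extends to $C_{\alpha+1}$ by injectivity.

At a limit $\alpha$, Theorem 4.1(b) gives
$$B_\alpha\cap\bigcup_{\gamma<\alpha}C_\gamma=\bigcup_{\gamma<\alpha}B_\gamma,\tag{6}$$
so $\bigcup_{\gamma<\alpha}\Phi_\gamma$ extends in the same way.

Every element of $\ker\Phi_{\lambda^+}$ is presented at some stage $\alpha$, and then equals $\partial u_\alpha$. Hence $\ker\Phi_{\lambda^+}=B_{\lambda^+}$, and $\operatorname{Ext}(G,\mathbb Z)\cong D$.

The chain $\langle H_\alpha\rangle$ starts at $0$ and is continuous by Theorem 4.1(b). The integer $s$ in Theorem 4.1(a) is unique, because $u_\alpha\notin\mathcal V_\alpha$. The map $f\mapsto s$ therefore embeds $H_{\alpha+1}/H_\alpha$ in $\mathbb Z$. Thus $\operatorname{Hom}(G,\mathbb Z)$ is free.

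**Part 2.** Take $D=\mathbb Q^{(\nu)}$ and change only the choice of $c_\alpha$. By (5) and (6), the kernels of $C_0/B_0\to C_\alpha/B_\alpha$ form a continuous chain with cyclic factors. They have size at most $\lambda$ for $\alpha<\lambda^+$. So $C_\alpha/B_\alpha$ has torsion-free rank greater than $\nu$, and $\ker\Phi_\alpha$ contains elements of infinite order modulo $B_\alpha$. Let $c_\alpha$ be such an element, taking $c'_\alpha$ whenever it qualifies.

Suppose $f=f'+su_\alpha\in H_{\alpha+1}$ with $f'\in\mathcal V_\alpha$. Then $sc_\alpha\in B_\alpha$, so $s=0$. By Theorem 4.1 and induction, $\operatorname{Hom}(G,\mathbb Z)=0$ in the final model.

The bookkeeping makes $\ker\Phi_{\lambda^+}/B_{\lambda^+}$ torsion, so $\nu_0=\nu$. Finally, $\operatorname{Ext}(G,\mathbb Z)[p]\cong\operatorname{Hom}(G,\mathbb Z/p)$. This has dimension $2^\lambda=\lambda^+$, because $G/pG$ has dimension $\lambda$. ∎

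## 6. Proofs of Theorems A and C

**Lemma 6.1.** *In $L$, $\mathrm{BB}(\theta)$ holds for every regular uncountable $\theta$ that is not weakly compact. The principle $\mathrm{BB}(\theta)$ is preserved by $\sigma$-closed forcing.*

*Proof.* By Jensen [7] (see also [1, Chapter VI]), in $L$ there is a non-reflecting stationary $S\subseteq\theta$ consisting of ordinals of cofinality $\omega$, and $\diamondsuit(S)$ holds. For $\zeta\in S$, choose an increasing cofinal $\eta_\zeta:\omega\to\zeta$. Let $h_\zeta:\zeta^{<\omega}\to\omega$ be the diamond guess, and put $g_\zeta(n)=h_\zeta(\eta_\zeta{\restriction}(n+1))$. The pairs $(\eta_\zeta,g_\zeta)$ satisfy (B2). They satisfy (B1) by the standard fact that every proper initial segment of a ladder system on a non-reflecting set has pairwise disjoint tails.

Property (B1) is upward absolute. For (B2), let $\dot h$ be a name in a $\sigma$-closed forcing. Below a given condition, choose $p_s$ for $s\in\theta^{<\omega}$, decreasing along branches, so that $p_s$ forces $\dot h(s)=h_0(s)$. Take $(\eta,g)$ guessing the ground model function $h_0$. A lower bound of the conditions $p_{\eta\restriction n}$ forces that $(\eta,g)$ guesses $\dot h$. ∎

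**Proof of Theorem A.** Start with a model of $V=L$ with no inaccessible cardinals. List its divisible groups as $\langle D_\xi:\xi\in\mathrm{Ord}\rangle$, with each isomorphism type occurring unboundedly often.

Define a full support iteration $\langle\mathbb S_\xi:\xi\in\mathrm{Ord}\rangle$. At stage $\xi$, choose a singular cardinal $\mu_\xi$ of cofinality $\omega$ above $|\mathbb S_\xi|$, $|D_\xi|$ and all $\mu_{\xi'}^{+++}$ with $\xi'<\xi$. In the extension by $\mathbb S_\xi$, the cardinal $\mu_\xi$ is a strong limit and GCH holds from $\mu_\xi$ upward. The forcing $\mathbb S_\xi$ is $\sigma$-closed, so Lemma 6.1 gives $\mathrm{BB}(\theta)$ for all regular $\theta$ there. Use Theorem B(1) to add a $\mu_\xi^+$-free group $G_\xi$ with $\operatorname{Ext}(G_\xi,\mathbb Z)\cong D_\xi$.

Full support iterations preserve strategic closure. So the tail after stage $\xi$ is ${<}\mu_{\xi+1}^+$-strategically closed. Since these degrees of closure are unbounded, the usual factorization argument for reverse Easton iterations shows that the class extension satisfies ZFC. The tail adds no sequences of length $|G_\xi|$, so it changes neither $\operatorname{Ext}(G_\xi,\mathbb Z)$ nor the $\mu_\xi^+$-freeness of $G_\xi$.

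A divisible group in the final model is determined by a countable sequence of cardinals. No countable sequences of ordinals were added, so the group is isomorphic to $D_\xi$ for unboundedly many $\xi$. ∎

**Proof of Theorem C.** We use the theorem of Grossberg and Shelah [5]: if $\mu$ is a strong limit cardinal of cofinality $\omega$ and $H$ is torsion-free of size $\mu$, then $|\operatorname{Ext}(H,\mathbb Z)[p]|$ is either less than $\mu$ or equal to $2^\mu$.

Let $\kappa<\mu$ be strongly compact. An extension of $G$ by $\mathbb Z$ that splits over every subgroup of size less than $\kappa$ must split. Indeed, choose retractions onto $\mathbb Z$ over these subgroups, and take their pointwise limit along a fine $\kappa$-complete ultrafilter on $[G]^{<\kappa}$.

Suppose $G$ is torsion-free with $\nu_p=\mu$. Then $|G|\ge\mu$, since $\mu$ is a strong limit. Each of the $\mu$ nonzero elements of $\operatorname{Ext}(G,\mathbb Z)[p]$ remains nonzero on some subgroup of size less than $\kappa$. Let $H$ be a pure subgroup of size $\mu$ containing one such subgroup for each element. Then $|\operatorname{Ext}(H,\mathbb Z)[p]|\ge\mu$, so this cardinal is $2^\mu$.

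The restriction map $\operatorname{Ext}(G,\mathbb Z)\to\operatorname{Ext}(H,\mathbb Z)$ is onto. Its kernel is an image of the divisible group $\operatorname{Ext}(G/H,\mathbb Z)$, so the map splits. Hence $\nu_p\ge2^\mu$, a contradiction. ∎
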